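\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\gap}{\mathrm{gap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exponentially accurate asymptotics for moments of the characteristic polynomial of a Ginibre random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\E\prod_{j=1}^m|\det(G_N-z_j)|^{\gamma_j}$, where $G_N$ is a complex Ginibre matrix and the exponents are complex numbers that may grow linearly in $N$. We prove that an explicit formula in Barnes $G$-functions holds with exponentially small relative error under a geometric condition, and that for real exponents this condition is sharp. Such an error bound was previously available for even integer exponents. For bounded exponents we find the leading term of the error. For one point we find the maximal region of complex values of $\gamma/N$ in which the formula holds: zeros of the moment accumulate on its boundary.
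\end{abstract}

\maketitle

\section{Introduction and main results}

This article addresses two questions about the Fisher--Hartwig formula for the complex Ginibre ensemble: for which exponents it holds, and how accurate it is. Let $G_N$ be an $N\times N$ matrix with i.i.d.\ centred complex Gaussian entries of variance $1/N$, and let $G$ be the Barnes function. Webb and Wong \cite{WW} proved that
\begin{equation}\label{eq:WW}
\E|\det(G_N-z)|^\gamma=(1+o(1))N^{\frac{\gamma^2}{8}}e^{\frac\gamma2N(|z|^2-1)}\frac{(2\pi)^{\gamma/4}}{G(1+\frac\gamma2)}
\end{equation}
for $\gamma$ in compact subsets of $\{\Re\gamma>-2\}$ and $z$ in compact subsets of $\{0<|z|<1\}$.

Let $z_1,\dots,z_m$ be distinct, let $\Re\gamma_j>-2$ and $N\ge m$, and write $a_j=\gamma_j/2$ and $A=\sum_ja_j$. Define $\cR_N=\cR_N(z,\gamma)$ by
\begin{equation}\label{eq:R}
\E\prod_{j=1}^m|\det(G_N-z_j)|^{\gamma_j}=\cR_N\,\frac{G(N+1+A)}{N^{NA}G(N+1)}\prod_{j=1}^m\frac{e^{Na_j|z_j|^2}}{G(1+a_j)}\prod_{j<k}\big(N|z_j-z_k|^2\big)^{-a_ja_k}.
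\end{equation}
For one point and bounded $\gamma$, \eqref{eq:WW} says that $\cR_N\to1$. Put $\varrho_j=(\max(\Re a_j,0)/N)^{1/2}$, $\varrho_0=(1+\sum_{j\geq1}\varrho_j^2)^{1/2}$, and
\begin{equation}\label{eq:gap}
\gap=\min\Big\{\min_{1\le j<k\le m}\big(|z_j-z_k|-\varrho_j-\varrho_k\big),\ \min_{1\le j\le m}\big(\varrho_0-|z_j|-\varrho_j\big)\Big\}.
\end{equation}
The gap is positive when the closed discs $|w-z_j|\le\varrho_j$ are disjoint and lie in $|w|<\varrho_0$.

\begin{theorem}\label{th:main}
{\rm(i)} Fix $m\ge1$ and $\delta,M>0$. As $N\to\infty$,
\[
\cR_N=1+O\big(e^{-\delta^2N/2}\big),
\]
uniformly over all points and complex exponents satisfying
\[
-2<\Re\gamma_j\le MN,\qquad \gap\ge\delta,\qquad \sum_j|\Im\gamma_j|\le\frac{\delta^2N}{8\pi}.
\]
{\rm(ii)} Fix distinct points, and let $\gamma_j=2\alpha_jN$ with fixed $\alpha_j>0$. If $\gap<0$, then $\cR_N\le e^{-cN^2}$ for some $c>0$ and all large $N$.
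\end{theorem}

For bounded exponents we can identify the error.

\begin{theorem}\label{th:error}
Fix distinct points in the open unit disc, not all equal to $0$. Put $\tau_j=|z_j|^2$, $\kappa_{jk}=|z_j-z_k|^2$ for $j\neq k$, and $\kappa_{j0}=\tau_j-1-\log\tau_j\in(0,\infty]$. Let $\kappa$ be the least of the numbers $\kappa_{jk},\kappa_{j0}$. Uniformly for bounded exponents with $\Re\gamma_j>-2$,
\begin{align*}
e^{\kappa N}(1-\cR_N)={}&\sum_{1\le j<k:\ \kappa_{jk}=\kappa}(N\kappa)^{a_j+a_k-2}\Big(\frac1{\Gamma(a_j)\Gamma(a_k)}+O(N^{-1})\Big)\\
&+\sum_{j:\ \kappa_{j0}=\kappa}N^{a_j-\frac32}\Big(\frac{\tau_j^{1+A-a_j}(1-\tau_j)^{2a_j-3}}{\sqrt{2\pi}\,\Gamma(a_j)}+O(N^{-1})\Big).
\end{align*}
\end{theorem}

For one point we find the error at all scales, and the maximal complex range. Fix $\tau=|z|^2\in(0,1)$ and write $a=\gamma/2$, $\alpha=a/N$, $\alpha_c=(1-\tau)^2/(4\tau)$ and $\Delta(s)=(1-s)^2-4\alpha s$. For $\alpha\notin[\alpha_c,\infty)$ set, with principal branches,
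\begin{gather*}
\Psi(s)=\log s+\int_0^s\frac{\sqrt{\Delta(x)}-1}{x}\,dx,\qquad
T_N=\frac{\Gamma(N+1+a)N^{N-1}}{\Gamma(a)\,N!^2}\,\frac{\tau e^{N\Psi(\tau)}}{\Delta(\tau)^{3/2}},\\
\Phi(\alpha)=\alpha\log\alpha-(1+\alpha)\log(1+\alpha)-1-\Psi(\tau).
\end{gather*}

\begin{theorem}\label{th:one}
Let $m=1$.

{\rm(i)} Uniformly for $\Re\gamma>-2$ with $\alpha$ in a compact subset of $\C\setminus[\alpha_c,\infty)$ and $|T_N|\le N$,
\[
\cR_N=1-T_N+O\big(N^{-1}(|T_N|+|T_N|^2)\big).
\]

{\rm(ii)} The set $\Omega=\{\alpha\notin[\alpha_c,\infty):\Re\alpha\ge0,\ \Re\Phi(\alpha)>0\}$ has the form $\{0\le\Re\alpha<\alpha_c,\ |\Im\alpha|<h(\Re\alpha)\}$, where $h$ is positive, continuous, and tends to $0$ at $\alpha_c$. On each compact subset of $\Omega$ we have $\cR_N=1+O(e^{-cN})$ for some $c>0$.

{\rm(iii)} For every $\alpha_*\in\partial\Omega$ with $\Re\alpha_*>0$ there are $\gamma_N$ with $\gamma_N/(2N)\to\alpha_*$ such that $\E|\det(G_N-z)|^{\gamma_N}=0$ for all large $N$.
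\end{theorem}

\subsection{Motivation -- Fisher--Hartwig asymptotics with growing exponents}
Fixed exponents are related to Gaussian multiplicative chaos. Exponents of order $N$ describe a Coulomb gas with point charges, and when the gap is positive, \eqref{eq:gap} describes the holes of its droplet.

The multi-point form of \eqref{eq:WW}, conjectured in \cite{WW}, was proved by Bourgade, Dubach, Hartung and Keles \cite{BDHK} for bounded nonnegative exponents, with an error that is a small negative power of $N$. They also allow general potentials, smooth test functions and mesoscopic distances, which we do not. Keles and Lambert \cite{KL} treat the spherical ensemble with real exponents of both signs, up to a small power of $N$ in size.

For one point, Byun, Seo and Yang \cite{BSY} obtained expansions to all orders for $\gamma=2\alpha N$ with fixed $\alpha>0$, on both sides of the threshold $\alpha_c$. For fixed real $\gamma$, Byun \cite{Byun} proved that $\cR_N=1+O(N^{-L})$ for every $L$, and predicted that the formula extends to varying exponents (see the account in \cite[Section 1]{LW}).

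The closest earlier result is that of Lahiry and Wolfs \cite[Theorem 2.9]{LW}. They prove $\cR_N=1+O(e^{-cN})$, for some $c>0$, when the gap is positive and all $\gamma_j$ are nonnegative \emph{even integers}. Their starting point is a determinant of size $A$, which requires integrality. So does the duality with the Laguerre ensemble used by Dea\~no and Simm \cite{DS}. Theorem \ref{th:main} removes this restriction and confirms Byun's prediction for real and complex exponents and any number of points.

\subsection{Interpretation and comments}
For fixed distinct points in the unit disc, Theorem \ref{th:main} covers all exponents with $\Re\gamma_j>-2$ and $|\gamma_j|\le cN$, for some $c>0$. If $A=o(N)$, the expansion of $G$ gives
\[
\frac{G(N+1+A)}{N^{NA}G(N+1)}=(2\pi)^{A/2}N^{A^2/2}e^{-NA}\exp\Big((1+o(1))\frac{A^3}{6N}+o(1)\Big).
\]
So \eqref{eq:WW} itself holds for complex $\gamma=o(N^{1/3})$, and this scale cannot be improved. In Theorem \ref{th:error}, the error comes from the closest pair of points or from the point closest to the edge. Theorem \ref{th:one}(iii) shows that $\cR_N\to1$ cannot hold locally uniformly on any connected, relatively open subset of $\{\Re\alpha\ge0\}$ that strictly contains $\Omega$.

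Some questions are left open. For $m\ge2$ we do not find the maximal complex range, or the exact error when the exponents are of order $N$. The constants $1/2$ and $1/(8\pi)$ in Theorem \ref{th:main} are not optimal, and we do not treat $\gap=0$.

Our passage from area integrals to contour integrals through $\bar\partial$-primitives comes from Balogh, Bertola, Lee and McLaughlin \cite{BBLM}, and from its extension to several charges by Lee and Yang \cite{LY1,LY2}. The use of differential identities follows \cite{WW}. The new ingredient is an exact system of integral equations whose kernels are exponentially small from the start, so that no local parametrices are needed. It is in the spirit of the Borodin--Okounkov formula \cite{BO}, and its straight cuts resemble those in \v S\v tov\'\i\v cek's treatment of Aharonov--Bohm solenoids \cite{St}.

\subsection{Outline of the article}
Section \ref{sec:gin} expresses $\cR_N$ through a moment determinant. Section \ref{sec:di} introduces the integral equations and the differential identities, and Section \ref{sec:solve} solves the equations. We integrate the identities in Section \ref{sec:int} to prove Theorems \ref{th:main}(i) and \ref{th:error}. Section \ref{sec:one} proves Theorem \ref{th:one}. The appendices contain the proofs of the identities and of Theorem \ref{th:main}(ii).

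\section{The Ginibre ensemble and moment determinants}\label{sec:gin}

We vary the size $n$ of the determinant and the Gaussian parameter $t>0$ separately. Let
\[
\omega(w)=e^{-t|w|^2}\prod_{j=1}^m|w-z_j|^{2a_j},\qquad \langle f\rangle=\frac1\pi\int_\C f\omega\,d^2w,\qquad D_n=\det\big(\langle w^i\bar w^k\rangle\big)_{i,k=0}^{n-1},
\]
and put $F_n(t)=\cR_n(\sqrt{t/n}\,z,\gamma)$. Heine's identity \cite[Lemma 2.1]{WW} and a rescaling give
\begin{equation}\label{eq:F}
F_n(t)=\frac{D_n\,t^{n(n+1)/2+nA}}{G(n+1+A)}\prod_jG(1+a_j)e^{-ta_j|z_j|^2}\prod_{j<k}\big(t|z_j-z_k|^2\big)^{a_ja_k}.
\end{equation}
This function is continuous in the distinct points $z_j$, invariant under their simultaneous rotation, and analytic in the exponents for $\Re a_j>-1$. The following case of \cite[Theorem 1.2]{BDHK} will fix our constant of integration.

\begin{lemma}[Bourgade, Dubach, Hartung and Keles]\label{le:BDHK}
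For fixed $\gamma_j>0$ we have $\cR_n(z,\gamma)\to1$ as $n\to\infty$, uniformly on compact sets of $m$-tuples of distinct points of the open unit disc.
\end{lemma}

\section{The integral equations and the differential identities}\label{sec:di}

Put $z_0=0$. In this section and the next, the points are in \emph{general position}: $z_0,\dots,z_m$ are distinct and no three are collinear. For distinct $k,l\in\{1,\dots,m\}$ let
\[
R_{kl}=\{z_k+s(z_k-z_l):s\ge0\},\qquad R_{k0}=[0,z_k],\qquad R_{0l}=\emptyset,
\]
with $R_{kl}$ and $R_{k0}$ oriented away from $z_k$. With principal branches, define
\[
E_0(w)=w^n\prod_{k=1}^m\Big(1-\frac{z_k}{w}\Big)^{-a_k},\qquad
E_l(w)=e^{t\bar z_l(w-z_l)}\prod_{k\ne0,l}\Big(\frac{w-z_k}{z_l-z_k}\Big)^{-a_k}\quad(l\ge1).
\]
For $0\le l\le m$, the function $E_l$ is holomorphic and nonzero off $\bigcup_kR_{kl}$.

Choose radii $\rho_k$ such that the sets $B_0=\{|w|>\rho_0\}$ and $B_k=\{|w-z_k|<\rho_k\}$, $k\ge1$, have disjoint closures. Orient $\partial B_k$ with $B_k$ on its left, and let $\pm$ denote boundary values from the left and right. Note that $R_{kl}$ does not meet $\overline{B_l}$. For distinct $k,l\in\{0,\dots,m\}$ put
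\[
\Gamma_{kl}=\partial B_k\cup(R_{kl}\setminus B_k),\qquad
J_{kl}=\begin{cases}E_l/E_k&\text{on }\partial B_k,\\ (E_{l,-}-E_{l,+})/E_k&\text{on }R_{kl}\setminus B_k.\end{cases}
\]
Thus integrating $J_{kl}$ over $\Gamma_{kl}$ amounts to integrating $E_l/E_k$ along the boundary of $B_k\cup R_{kl}$. The function $J_{kl}$ decays exponentially at infinity, and the sets $\Gamma_{kl}\cap\Gamma_{lj}$ are finite.

\begin{definition}
Given $e\in\C^{m+1}$, a solution is a family $f_{kl}\in L^2(\Gamma_{kl})$ such that
\begin{equation}\label{eq:sys}
f_{kl}=J_{kl}u_l,\qquad\text{where}\quad u_k(w)=e_k+\sum_{l\ne k}\int_{\Gamma_{kl}}\frac{f_{kl}(v)}{v-w}\frac{dv}{2\pi i}.
\end{equation}
Writing $f^{[j]},u^{[j]}$ for a solution with $e_k=\delta_{jk}$, we set
\[
X_n(t)=u_0^{[0]}(0),\qquad Y_n(t)=\sum_{j=1}^m\bar z_j\sum_{l\ne j}\int_{\Gamma_{jl}}f^{[j]}_{jl}(v)\frac{dv}{2\pi i}.
\]
\end{definition}

We use the following standard fact.
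\begin{itemize}
\item[(C)] If $\Gamma,\Gamma'$ are subsets of two different lines or circles, the Cauchy transform maps $L^2(\Gamma)$ to $L^2(\Gamma')$ with norm bounded by an absolute constant.
\end{itemize}
Indeed, the transform lies in the Hardy spaces of the two sides of the first curve, and arc length on the second is a Carleson measure with an absolute constant; see \cite[Chapter II]{Ga}.

\begin{lemma}\label{le:di}
Let all $a_j$ be positive, and suppose that \eqref{eq:sys} has a solution for every $e$. Then
\[
\frac{F_{n+1}(t)}{F_n(t)}=X_n(t),\qquad \partial_t\log F_n(t)=Y_n(t).
\]
\end{lemma}

The proof is in Appendix \ref{app:di}.

\section{Solving the integral equations asymptotically}\label{sec:solve}

In this section $\varrho_0\ge1$ and $\varrho_1,\dots,\varrho_m\ge0$ are arbitrary radii whose gap \eqref{eq:gap} is positive. With $x=|w-z_l|$, let
\[
\phi_l(w)=2\int_{\varrho_l}^{x}\Big(s-\frac{\varrho_l^2}{s}\Big)ds,\qquad 0\le l\le m.
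\]
Comparing the integrand with $s-\varrho_l$ and with $s$ gives
\begin{equation}\label{eq:phi}
\phi_l\ge(x-\varrho_l)^2\quad\text{for all }x,\qquad \phi_l\le\min\{2(x-\varrho_l)^2,x^2\}\quad\text{for }x\ge\varrho_l.
\end{equation}
On $R_{kl}$ we have $\big||w-z_l|-\varrho_l\big|\ge|w-z_k|+\gap$, also for $l=0$. Hence
\begin{equation}\label{eq:ray}
\phi_l-\phi_k\ge\gap^2+2\,\gap\cdot|w-z_k|\qquad\text{for }w\in R_{kl},\ |w-z_k|\ge\varrho_k.
\end{equation}
For a bounded function $g$ on $\Gamma_{kl}$, write
\[
\cI_{kl}[g]=\int_{\Gamma_{kl}}\int_{\Gamma_{lk}}\frac{g(v)J_{kl}(v)J_{lk}(w)}{w-v}\frac{dw}{2\pi i}\frac{dv}{2\pi i}.
\]

\begin{lemma}\label{le:small}
Fix $L,\eta>0$. Suppose that $\gap\ge\eta$, $\rho_0\ge1$, $\rho_j\ge\varrho_j+\eta$ for $j\ge1$, all radii are at most $L$, $t\geq L$, and
\begin{equation}\label{eq:match}
|\Re a_j-t\varrho_j^2|\le L,\qquad |n+\Re A-t\varrho_0^2|\le L.
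\end{equation}
Let $\mu_{kl}\in(0,L]$ satisfy $\phi_l-\phi_k\ge\mu_{kl}$ on $\Gamma_{kl}$, and put
\[
\varepsilon_{kl}=\exp\Big(-\frac t2\mu_{kl}+2\pi\sum_j|\Im a_j|\Big),\qquad\varepsilon=\max_{k,l}\varepsilon_{kl}.
\]
If $\varepsilon$ is small enough, \eqref{eq:sys} has a unique solution, $X_n$ and $Y_n$ are analytic in the exponents, and
\[
X_n=1+\sum_{j=1}^m\cI_{0j}[1/v]+O(\varepsilon^3),\qquad Y_n=\sum_{j=1}^m\sum_{l\ne j}\bar z_j\cI_{jl}[1]+O(\varepsilon^3).
\]
Here each $\cI_{kl}$ is $O(\varepsilon_{kl}\varepsilon_{lk})$. All constants depend only on $m,L,\eta$. In particular they do not deteriorate as points become collinear.
\end{lemma}

\begin{proof}
The definition of $E_l$ and \eqref{eq:match} give
\[
|E_l(w)|\,e^{-t|w|^2/2}\prod_{j=1}^m|w-z_j|^{\Re a_j}=c_l|w-z_l|^{\theta_l}e^{-t\phi_l(w)/2+\vartheta_l(w)},
\]
where $c_l>0$ and $\theta_l\in[-L,L]$ are constants and $|\vartheta_l|\le\pi\sum_j|\Im a_j|$. Replacing each $u_k$ by $c_ku_k$ replaces $J_{kl}$ by $\widehat J_{kl}=c_kJ_{kl}/c_l$. After renormalizing $e$, this leaves $X_n$, $Y_n$ and $\cI_{kl}$ unchanged. On $\Gamma_{kl}$,
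\[
|\widehat J_{kl}|\le C\varepsilon_{kl}\,|w-z_l|^{\theta_l}|w-z_k|^{-\theta_k}e^{-L(\phi_l-\phi_k)/2}.
\]
The factor following $C\varepsilon_{kl}$ is bounded in $L^2\cap L^\infty$. At infinity this follows from \eqref{eq:ray}. Near the origin, for $l=0$, it follows from $e^{-L\phi_0/2}\le C|w|^L$. The remaining distances are bounded below on $\Gamma_{kl}$. So $\|\widehat J_{kl}\|_2+\|\widehat J_{kl}\|_\infty\le C\varepsilon_{kl}$.

By (C), the system has the form $f=f^0+\mathcal Af$, where $f^0_{kl}=\widehat J_{kl}e_l$ and $\|\mathcal A\|\le C\varepsilon$. It is therefore uniquely solvable, with $f=f^0+O(\varepsilon^2)$ in $L^2$. The kernels $J_{kl}$ depend analytically on the exponents in $L^2\cap L^\infty$, which gives analyticity.

For $e_k=\delta_{jk}$ and $l\ne j$, the function $u_l$ on $\Gamma_{jl}$ is the Cauchy transform of $\widehat J_{lj}$ up to $O(\varepsilon^2)$ in $L^2$. Insert this into $f_{jl}=\widehat J_{jl}u_l$. The expansions and the bound on $\cI_{kl}$ now follow from (C) and the Cauchy--Schwarz inequality.
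\end{proof}

\section{Proof of Theorems \ref{th:main}(i) and \ref{th:error}: integrating the identities}\label{sec:int}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let the points and exponents satisfy the hypotheses, and fix the corresponding radii $\varrho_j$. By continuity it suffices to treat points in general position, under the weaker assumption $\gap\ge0.99\,\delta$. We move from $(n,t)=(N,N)$ to infinity through the points $(n,t_n)$, where
\[
t_n=N+\frac{n-N}{\varrho_0^2},\qquad\text{so that}\qquad t_n\varrho_0^2=n+N\sum_{j\ge1}\varrho_j^2.
\]
For $t\in[t_n,t_{n+1}]$ and degree $n$ or $n+1$, we apply Lemma \ref{le:small} with the radii $\varrho_0$ and $\varrho_j\sqrt{N/t_n}$. Their gap is again at least $0.99\,\delta$. Take $\rho_0=\varrho_0$ and $\rho_j=\varrho_j\sqrt{N/t_n}+\delta/10$. On every circle, \eqref{eq:phi} gives $\phi_l-\phi_k\ge(0.89^2-0.02)\delta^2$. Together with \eqref{eq:ray}, this allows $\mu_{kl}=\frac34\delta^2$.

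Keeping these contours fixed, let the exponents range over
\[
\mathcal U=\Big\{a\in\C^m:\ \Re a_j>-1,\ |\Re a_j-N\varrho_j^2|<2,\ \sum_j|\Im a_j|<\frac{\delta^2N}{16\pi}+1\Big\}.
\]
This convex open set contains the given exponents and an open subset of $(0,\infty)^m$. On it, \eqref{eq:match} holds with $L=L(m,M,\delta)$, and $\varepsilon^2\le C\exp(-\frac34\delta^2t+\frac14\delta^2N)$. For large $N$ the series
\begin{equation}\label{eq:series}
\Sigma(a)=\sum_{n\ge N}\Big(\log X_n(t_n)+\int_{t_n}^{t_{n+1}}Y_{n+1}(t)\,dt\Big)
\end{equation}
therefore converges uniformly on $\mathcal U$ to an analytic function, and $\Sigma=O(e^{-\delta^2N/2})$.

For positive exponents, Lemma \ref{le:di} shows that the $n$th term equals $\log F_{n+1}(t_{n+1})-\log F_n(t_n)$. The points $\sqrt{t_n/n}\,z_j$ converge to the distinct points $z_j/\varrho_0$ of the open unit disc. So $F_n(t_n)\to1$ by Lemma \ref{le:BDHK}, and
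\begin{equation}\label{eq:exact}
\cR_N=e^{-\Sigma(a)}.
\end{equation}
Both sides are analytic on $\mathcal U$, so \eqref{eq:exact} holds on all of $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:error}]
We repeat the argument with $\varrho_0=1$, $\varrho_j=0$, $t_n=n$ and $\mathcal U=\{\Re a_j>-1,\ |a_j|<L'\}$, for a fixed $L'$. Take $\rho_0=1/x_*$, where $x_*=\max_j|z_j|$, and $\rho_j=\eta$ small. Put $\kappa_{0j}=\kappa_{j0}$, and call a pair $\{k,l\}$ dominant if $\kappa_{kl}=\kappa$.

\emph{Localization.} On $\partial B_0$ we have
\[
\phi_l-\phi_0\ge(\rho_0-x_*)^2-\rho_0^2+1+2\log\rho_0=x_*^2-1-\log x_*^2\ge\kappa.
\]
If $\{0,l\}$ is dominant, then $|z_l|=x_*$, and equality holds only at $z_l/\tau_l$. For $k\ge1$, the function $\phi_l-\phi_k$ equals $\kappa_{kl}$ at $z_k$ and increases strictly along $R_{kl}$. Given $\epsilon>0$, for small $\eta$ and all configurations $z'$ in general position close enough to $z$, we may thus take
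\[
\mu_{0l}=\kappa-\epsilon,\qquad \mu_{kl}=\min(\kappa_{kl},2\kappa)-\epsilon\quad(k\ge1).
\]
For small $\epsilon$, the remainders in Lemma \ref{le:small} and the non-dominant integrals are $O(e^{-(\kappa+c)t})$ with $c>0$. With an error of the same type, in a dominant integral we may restrict $\Gamma_{kl}$, $k\geq1$, to a small neighbourhood of $z_k$, and $\Gamma_{0j}$ to a small neighbourhood of $z_j/\tau_j$. These neighbourhoods are chosen before $\epsilon$ and $\eta$.

If $\{k,l\}$ is dominant and $k,l\ge1$, no other $z_i$, $i\geq1$, lies on $[z_k,z_l]$. Hence the cuts issuing from these other points avoid the segment. Near it, with $v=z_k+(z_l-z_k)x$,
\[
E_l/E_k=C_{kl}\,x^{-a_k}(1-x)^{a_l}e^{t\kappa_{kl}x},\qquad C_{kl}C_{lk}=e^{-t\kappa_{kl}},
\]
for constants $C_{kl}$. If $\{0,j\}$ is dominant, then $|z_j|$ is maximal, and the other cuts of $E_0$ and $E_j$ avoid $[z_j,z_j/\tau_j]$. Near this segment, with $v=z_j(1+x)$ and a constant $C_j$,
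\[
E_0/E_j=C_j\,x^{-a_j}(1+x)^{n+A}e^{-t\tau_jx}.
\]
These expressions hold for $z'$ as well and depend continuously on it. By dominated convergence we may let $z'\to z$ in \eqref{eq:exact}, and evaluate the localized integrals at $z$.

\emph{Evaluation.} Let $t=n+O(1)$. We use Watson's lemma with Hankel's formula $\int x^{-a}e^{Tx}\frac{dx}{2\pi i}=T^{a-1}/\Gamma(a)$ on the loops, and Laplace's method on $\partial B_0$. For analytic $g$ the localized integrals satisfy
\begin{align*}
\int_{\Gamma_{kl}}J_{kl}\,g\,\frac{dv}{2\pi i}&=C_{kl}(z_l-z_k)(t\kappa)^{a_k-1}\Big(\frac{g(z_k)}{\Gamma(a_k)}+O(n^{-1})\Big),\\
\int_{\Gamma_{j0}}J_{j0}\,g\,\frac{dv}{2\pi i}&=C_jz_j\big(n(1-\tau_j)\big)^{a_j-1}\Big(\frac{g(z_j)}{\Gamma(a_j)}+O(n^{-1})\Big),\\
\int_{\Gamma_{0j}}J_{0j}\,g\,\frac{dv}{2\pi i}&=-\frac{z_j}{C_j}\,\frac{\tau_j^{n+A-a_j-1}(1-\tau_j)^{a_j}e^{t(1-\tau_j)}}{\sqrt{2\pi n}}\big(g(z_j/\tau_j)+O(n^{-1})\big).
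\end{align*}
For dominant pairs set
\[
P_{jk}(t)=\frac{(t\kappa)^{a_j+a_k-2}e^{-t\kappa}}{\Gamma(a_j)\Gamma(a_k)},\qquad
Q_j(n,t)=\frac{\tau_j^{1+A-a_j}(1-\tau_j)^{2a_j-3}}{\sqrt{2\pi}\,\Gamma(a_j)}\,n^{a_j-\frac32}\tau_j^ne^{t(1-\tau_j)}.
\]
Let $\mathcal S(n,t)$ be the sum of these terms, each unordered pair counted once, and let
\[
\mathcal B_n=e^{-\kappa n}\Big(\sum n^{\Re(a_j+a_k)-2}+\sum n^{\Re a_j-3/2}\Big),
\]
summed over the same pairs. The three formulas give, up to $O(\mathcal B_n/n)$,
\[
\cI_{jk}[1]=(z_j-z_k)P_{jk},\qquad \bar z_j\cI_{j0}[1]=-(1-\tau_j)Q_j,\qquad \cI_{0j}[1/v]=(1-\tau_j)Q_j.
\]
Since $\bar z_j(z_j-z_k)+\bar z_k(z_k-z_j)=\kappa$, we obtain, up to the same error,
\[
\log X_n(t)=\mathcal S(n,t)-\mathcal S(n+1,t),\qquad Y_n(t)=-\partial_t\mathcal S(n,t).
\]
The series \eqref{eq:series} telescopes to $\mathcal S(N,N)+O(\mathcal B_N/N)$, and the theorem follows from \eqref{eq:exact}.
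\end{proof}

\section{Proof of Theorem \ref{th:one}: one point and complex exponents}\label{sec:one}

Let $y(x)={}_1F_1(-a;N+1;x)$, so that $xy''+(N+1-x)y'+ay=0$. We first continue the Laguerre duality analytically in the exponent.

\begin{lemma}\label{le:fred}
For $\Re a>-1$, $\cR_N$ is the Fredholm determinant $\det(I-K)$ on $L^2(0,N\tau)$, where
\[
K(x_1,x_2)=\frac{\Gamma(N+1+a)}{\Gamma(1+a)N!^2}(x_1x_2)^{N/2}e^{-(x_1+x_2)/2}\,\frac{x_2y'(x_2)y(x_1)-x_1y'(x_1)y(x_2)}{x_1-x_2}.
\]
\end{lemma}

\begin{proof}
For an integer $a\ge1$, the duality \cite[(A.1)--(A.3)]{DS} states that $\E|\det(G_N-z)|^{2a}$ is a $z$-independent multiple of
\[
\int_{[0,\infty)^a}\prod_i(N\tau+x_i)^Ne^{-x_i}\prod_{i<k}(x_i-x_k)^2\,dx.
\]
Shift the variables and divide by the value at $z=0$. This shows that $\cR_N$ is the probability that the $a\times a$ Laguerre unitary ensemble with weight $x^Ne^{-x}$ has no eigenvalue in $(0,N\tau)$. The kernel of that ensemble is $K$. This follows from the Christoffel--Darboux formula, since the Laguerre polynomials $L_k=L^{(N)}_k$ satisfy $L_a=\binom{a+N}ay$ and $xL_a'=aL_a-(a+N)L_{a-1}$.

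For general $a$ and $x=\sqrt\tau$, \cite[Lemmas 2.1 and 2.5(i)]{WW} give
\[
\cR_N=e^{-aNx^2}\det\Big(\oint_{|w|=1}w^{k-i}(1-x/w)^ae^{-Nxw}\frac{dw}{2\pi iw}\Big)_{i,k=0}^{N-1}.
\]
Expanding the entries shows that this is an entire function of $x$ whose Taylor coefficients are polynomials in $a$. The Fredholm series has the same property: it converges by Hadamard's inequality, and its $k$th term is $O(x^{2k})$. The two sets of coefficients agree at all positive integers $a$, hence for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}(i)]
The case $a=0$ is trivial, so let $a\neq0$. For $\alpha$ in the given compact set, $\Re\sqrt\Delta\ge c>0$ on a fixed convex complex neighbourhood $S$ of $[0,\tau]$. The function $v(s)=-sy'(Ns)/y(Ns)$ satisfies $v(0)=0$ and
\[
\frac sNv'=v^2-(1-s)v+\alpha s=(v-v_0)^2-\sqrt\Delta\,(v-v_0),\qquad v_0=\frac{1-s-\sqrt\Delta}2.
\]
Put $v_1=-sv_0'/\sqrt\Delta$. Both $v_0$ and $v_1$ are $O(|\alpha s|)$. Writing $v=v_0+v_1/N+r$, we get
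\[
\frac sNr'=-\Big(\sqrt\Delta-\frac{2v_1}N-r\Big)r+\frac{v_1^2-sv_1'}{N^2}.
\]
Along a ray from $0$, as long as $|r|\le c/4$, this implies
\[
\frac{|s|}N\frac{d|r|}{d|s|}\le-\frac c2|r|+\frac{C|\alpha s|}{N^2}.
\]
The integrating factor $|s|^{cN/2}$ gives $r=O(|\alpha s|N^{-2})$ throughout $S$. In particular $v$ has no poles there, and $v'=v_0'+O(|\alpha|/N)$ on $[0,\tau]$.

Since $\frac d{ds}\log y(Ns)=-Nv/s$, we obtain
\[
s^Ne^{-Ns}y(Ns)^2=e^{N\Psi(s)}B(s)\big(1+O(N^{-1})\big),\qquad B(s)=\exp\int_0^s\frac{2v_0'}{\sqrt\Delta}.
\]
The functions $\sqrt\Delta\,B$ and $\sqrt\Delta\,v_0'=\frac12(1+2\alpha-s-\sqrt\Delta)$ have logarithmic derivatives $-1/\sqrt\Delta$ and $1/\sqrt\Delta$. Their product is therefore constant, and $\Delta Bv_0'=\alpha$.

After the substitution $x=Ns$, the kernel of Lemma \ref{le:fred} becomes $\varphi(s_1)\varphi(s_2)\mathcal L(s_1,s_2)$ on $(0,\tau)$, where
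\[
\mathcal L(s_1,s_2)=\frac{v(s_1)-v(s_2)}{\alpha(s_1-s_2)},\qquad \varphi(s)^2=\frac{\Gamma(N+1+a)N^N}{\Gamma(a)N!^2}s^Ne^{-Ns}y(Ns)^2.
\]
By Cauchy's estimates, $\mathcal L$ and its first derivatives are bounded. As $\Psi'=\sqrt\Delta/s$ has real part at least $c$, we have $|\varphi(s)|^2\le CN|T_N|e^{-cN(\tau-s)}$. Laplace's method at the endpoint $\tau$ then gives
\[
\int_0^\tau\varphi(s)^2\mathcal L(s,s)\,ds=T_N\big(1+O(N^{-1})\big).
\]

For $k\ge2$, write the $i$th row of $(\mathcal L(s_i,s_j))_{i,j\le k}$ as the fixed row $(\mathcal L(\tau,s_j))_j$ plus a row with entries $O(\tau-s_i)$. Expand the determinant by multilinearity. Only the $k+1$ terms containing the fixed row at most once survive. By Hadamard's inequality, the $k$th term of the Fredholm series is bounded by
\[
\frac{(k+1)k^{k/2}}{k!}\,C^k|T_N|^kN^{1-k}.
\]
For $|T_N|\le N$ these bounds sum to $O(|T_N|^2/N)$.
\end{proof}

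\begin{proof}[Proof of Theorem \ref{th:one}(ii) and (iii)]
The function $\Re\Phi$ extends continuously to $\Re\alpha\ge0$ and is invariant under conjugation. For $\alpha>0$ let $s_*=(\sqrt{1+\alpha}-\sqrt\alpha)^2$, the smaller zero of $\Delta$. Then
\[
\Psi(s_*)=\alpha\log\alpha-(1+\alpha)\log(1+\alpha)-1.
\]
Indeed, both sides tend to $-1$ as $\alpha\to0$, and both have derivative $-2\int_0^{s_*}\Delta^{-1/2}ds=\log\frac\alpha{1+\alpha}$. Hence $\Re\Phi(\alpha)=\Re\int_\tau^{s_*}\sqrt\Delta\,ds/s$. This is positive for $0\le\alpha<\alpha_c$ and zero for $\alpha\ge\alpha_c$.

For $\Im\alpha>0$, both terms of
\[
\Phi'(\alpha)=\log\frac\alpha{1+\alpha}+2\int_0^\tau\frac{ds}{\sqrt{\Delta(s)}}
\]
have positive imaginary part. So $\Re\Phi$ decreases strictly along upward vertical lines. It tends to $-\infty$, because $\Re(\alpha\log\alpha-(1+\alpha)\log(1+\alpha))$ does and $\Re\Psi(\tau)$ increases. This proves the description of $\Omega$.

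For bounded $\alpha$ with $\Re\alpha\geq0$, away from $[\alpha_c,\infty)$, Stirling's formula gives $|T_N|\le N^Ce^{-N\Re\Phi}$. With part (i), this proves (ii). If also $\alpha$ stays away from $0$, it gives
\[
T_N=\frac{b(\alpha)}Ne^{-N\Phi(\alpha)}\big(1+O(N^{-1})\big),\qquad b(\alpha)=\frac{\tau\sqrt\alpha\sqrt{1+\alpha}}{2\pi\Delta(\tau)^{3/2}}.
\]
Let $\alpha_*\ne\alpha_c$ be as in (iii). Then $\Phi(\alpha_*)$ is imaginary and $\Phi'(\alpha_*)\ne0$. So there are $\alpha_N\to\alpha_*$ with $e^{N\Phi(\alpha_N)}=b(\alpha_*)/N$. By (i), the value of $\cR_N$ at $\alpha=\alpha_N+\xi/N$ converges locally uniformly in $\xi$ to $1-e^{-\Phi'(\alpha_*)\xi}$. Hurwitz's theorem gives the required zeros. The point $\alpha_c$ is a limit of such boundary points and is covered by a diagonal argument.
\end{proof}

\appendix

\section{Proof of the differential identities}\label{app:di}

\begin{proof}[Proof of Lemma \ref{le:di}]
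Consider a solution of \eqref{eq:sys}. Let $\mathcal X$ be the finite set consisting of $z_0,\dots,z_m$ and all points where two different curves among the $R_{kl}$ and $\partial B_k$ meet. Off $\mathcal X$ the densities $f_{kl}$ are analytic, so the Sokhotski--Plemelj formula holds with continuous boundary values. All statements about jumps refer to points outside $\mathcal X$.

Apply (C) and the Cauchy--Schwarz inequality to $f_{kl}$ and to $vf_{kl}(v)$. For every $w_0$ this gives
\begin{equation}\label{eq:circles}
\oint_{|w-w_0|=\epsilon}|u_k||dw|=O(\epsilon^{1/2}),\qquad
\oint_{|w|=R}\Big|u_k-e_k-\frac{u_k^{(1)}}w\Big||dw|=O(R^{-1/2})
\end{equation}
as $\epsilon\to0$ and $R\to\infty$, where $u_k^{(1)}=-\sum_l\int_{\Gamma_{kl}}f_{kl}\,dv/(2\pi i)$.

\emph{Step 1: a polynomial.} Define
\[
r_k=u_k\quad\text{outside }\overline{B_k},\qquad r_k=u_k-E_k^{-1}\sum_{l\ne k}E_lu_l\quad\text{in }B_k,\qquad p=\sum_{k=0}^mE_kr_k.
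\]
Then $p=E_ku_k$ in $B_k$. We claim that
\begin{itemize}
\item[(a)] $E_kr_k+E_lr_l$ has no jump across $R_{kl}$;
\item[(b)] $r_k$ has no jumps except across $\bigcup_lR_{kl}$.
\end{itemize}
Outside $B_k$, (a) is the definition of $J_{kl}$ on the ray. Inside $B_k$, the sum in (a) equals $E_ku_k-\sum_{j\ne k,l}E_ju_j$, which has no jump across $R_{kl}$. For (b), the jump of $u_k$ across $\partial B_k$ is $\sum_lE_lu_l/E_k$, so $r_k$ is continuous there. A cut $R_{jl}$ with $j\neq k$ can meet $B_k$ only if $l\ne k$, and then $E_ju_j+E_lu_l$ has no jump across it.

Consequently $p$ is holomorphic off $\mathcal X$. The singularities are removable by \eqref{eq:circles}, where near $z_k$, $k\geq1$, we use $p=E_ku_k$. Since $p=E_0u_0$ near infinity, $p$ is a polynomial, and $p=e_0w^n+O(w^{n-1})$.

\emph{Step 2: primitives.} Let $g(u)$ be $u^i$ with $0\le i\le n$, or $1/(u-\bar z_j)$ with $j\geq1$. With $W(w)=\prod_{k\geq1}(w-z_k)^{a_k}$, set
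\[
\Lambda_l(w)=W(w)\int_{z_l}^wg(\bar s)\overline{W(s)}e^{-tw\bar s}\,d\bar s\quad(l\ge1),\qquad
\Lambda_0(w)=-W(w)\int_w^{\infty\cdot w}g(\bar s)\overline{W(s)}e^{-tw\bar s}\,d\bar s.
\]
The paths are straight, and $W$ is any branch continuous along the path. The choice of branch is immaterial because the $a_k$ are real. Off $\{z_l\}\cup\bigcup_kR_{kl}$, the function $\Lambda_l$ is smooth and $\bar\partial\Lambda_l=g(\bar w)\omega(w)$.

For $l\geq1$ put $\xi=1/(w-z_l)$ and $b_l=e^{-t|z_l|^2}\prod_{k\ne0,l}|z_l-z_k|^{2a_k}$. The substitutions $\bar s=\bar z_l+\xi\sigma$ and $\bar s=\sigma/w$ give, with principal branches,
\begin{align}
E_l\Lambda_l&=b_l\,\xi\int_0^{|\xi|^{-2}}g(\bar z_l+\xi\sigma)\,\sigma^{a_l}\prod_{k\ne0,l}\Big(1+\frac{\xi\sigma}{\bar z_l-\bar z_k}\Big)^{a_k}e^{-t\sigma(1+\xi z_l)}\,d\sigma,\label{eq:Ll}\\
E_0\Lambda_0&=-w^{n-1}\int_{|w|^2}^\infty g(\sigma/w)\prod_{k\geq1}(\sigma-\bar z_kw)^{a_k}e^{-t\sigma}\,d\sigma.\label{eq:L0}
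\end{align}
When $w$ tends to $R_{kl}$, the path defining $\Lambda_l$ tends to a path through $z_k$. Its portion between $z_k$ and $w$ contributes $E_{l,\pm}\Lambda_k$ to $(E_l\Lambda_l)_\pm$. On the remaining portion, the base of the power with exponent $a_k$ in \eqref{eq:Ll} or \eqref{eq:L0} is positive, so this portion has the same limit from both sides. Thus $E_l(\Lambda_l-\Lambda_k)$ has no jump across $R_{kl}$. Now
\[
E_kr_k\Lambda_k+E_lr_l\Lambda_l=(E_kr_k+E_lr_l)\Lambda_k+r_lE_l(\Lambda_l-\Lambda_k).
\]
By (a) and (b), the function $\Theta=\sum_lE_lr_l\Lambda_l$ is therefore continuous off $\mathcal X$, and $\bar\partial\Theta=p\,g(\bar w)\,\omega$.

\emph{Step 3: Green's formula.} It follows that $\langle p\,g(\bar w)\rangle$ is the limit of $\oint\Theta\,dw/(2\pi i)$ over a large circle, minus the limits over small circles around the points of $\mathcal X$.

The functions $E_l\Lambda_l$ are locally bounded, except possibly $E_0\Lambda_0$ at $0$. Near $z_k$, $k\geq1$, we have $r_k=O(|w-z_k|^{-a_k})$ and $E_k\Lambda_k=O(|w-z_k|^{2a_k})$. By \eqref{eq:circles}, the only possible contribution from the small circles is that of $E_0r_0\Lambda_0$ at $0$, where $r_0=u_0$ is holomorphic. By \eqref{eq:L0}, $E_0\Lambda_0$ is bounded there unless $g(u)=u^n$, in which case
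\[
wE_0\Lambda_0\to-\Gamma(n+1+A)t^{-n-1-A}\qquad(w\to0).
\]

On the large circle, $\Lambda_0=O(e^{-t|w|^2/2})$, while $E_0r_0=p-\sum_{l\ge1}E_lu_l$ grows at most exponentially in the mean. So this term contributes nothing. For the other terms we expand \eqref{eq:Ll} in powers of $\xi$, uniformly in the direction of $w$. Put
\[
\beta_l=b_l\Gamma(a_l+1)t^{-a_l-1},\qquad S_j=\sum_{k\ne0,j}\frac{a_k}{\bar z_j-\bar z_k}.
\]
If $g$ has no pole at $\bar z_l$, then $E_l\Lambda_l=\beta_lg(\bar z_l)/w+O(w^{-2})$. If $g(u)=1/(u-\bar z_j)$, then
\[
E_j\Lambda_j=\beta_j\Big(\frac t{a_j}+\frac{S_j-tz_j}w\Big)+O(w^{-2}).
\]
Using \eqref{eq:circles} again, we conclude that
\begin{align}
\langle p\,\bar w^i\rangle&=\sum_{l\ge1}e_l\beta_l\bar z_l^{\,i}+\delta_{in}\frac{\Gamma(n+1+A)}{t^{n+1+A}}u_0(0),&&0\le i\le n,\label{eq:orth}\\
\Big\langle\frac p{\bar w-\bar z_j}\Big\rangle&=\beta_j\Big(\frac t{a_j}u_j^{(1)}+S_j-tz_j\Big),&&\text{if }e_k=\delta_{jk}.\label{eq:cauchy}
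\end{align}

\emph{Step 4: the identities.} For $e_k=\delta_{0k}$, \eqref{eq:orth} shows that $p$ is the monic orthogonal polynomial of degree $n$. Hence $D_{n+1}/D_n=\langle p\,\bar w^n\rangle$, and \eqref{eq:F} gives $F_{n+1}/F_n=X_n$.

Let $\pi_i$ be the orthonormal polynomials, and let $K_n(w,z)=\sum_{i<n}\pi_i(w)\overline{\pi_i(z)}$. For $e_k=\delta_{jk}$ with $j\ge1$, we have $\deg p<n$, so \eqref{eq:orth} says that $p=\beta_jK_n(\cdot,z_j)$. Since $\partial_{\bar z_j}\omega=-a_j\omega/(\bar w-\bar z_j)$,
\[
\partial_{\bar z_j}\log D_n=-a_j\Big\langle\frac{K_n(w,w)}{\bar w-\bar z_j}\Big\rangle=-a_j\Big\langle\frac{K_n(w,z_j)}{\bar w-\bar z_j}\Big\rangle.
\]
The second equality holds because $(\pi_i(w)-\pi_i(z_j))/(w-z_j)$ has degree less than $i$ and is thus orthogonal to $\pi_i$. Now \eqref{eq:cauchy} and \eqref{eq:F} give $\partial_{\bar z_j}\log F_n=-tu_j^{(1)}$. Finally, $F_n$ is a rotation invariant function of $\sqrt t\,z$. Hence $t\partial_t\log F_n=\sum_j\bar z_j\partial_{\bar z_j}\log F_n=tY_n$.
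\end{proof}

\section{Sharpness of the geometric condition}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $\alpha_0=\varrho_0^2=1+\sum_{j\geq1}\alpha_j$ and $q(x)=\frac12x^2\log x-\frac34x^2$. By \eqref{eq:F} and the asymptotics of $G$, we have $\log\cR_N=\log D_N+I_0N^2+o(N^2)$, where $t=N$ and
\[
I_0=\sum_{j\ge1}\big(q(\alpha_j)-\alpha_j|z_j|^2\big)-q(\alpha_0)+2\sum_{1\le j<k}\alpha_j\alpha_k\log|z_j-z_k|.
\]
Put $V(w)=|w|^2-2\sum_{j\geq1}\alpha_j\log|w-z_j|$. Write $\cE(\mu,\nu)=-\iint\log|x-y|\,d\mu\,d\nu$ and $\cE(\mu)=\cE(\mu,\mu)$. Heine's identity gives
\[
D_N\le\Big(\int_\C e^{-V}\Big)^N\sup_{w\in\C^N}\prod_{i<k}|w_i-w_k|^2e^{-V(w_i)-V(w_k)}.
\]
By the theorem on weighted Fekete points \cite[Theorem III.1.3]{ST}, $\limsup N^{-2}\log D_N\le-I$. Here $I$ is the minimum of $\cE(\mu)+\int V\,d\mu$ over probability measures, attained at a compactly supported $\mu$ of finite energy. It remains to show that $I>I_0$.

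Let $\nu_l$ be $d^2w/\pi$ restricted to $|w-z_l|<\varrho_l$, and let $U_l=-\int\log|\cdot-y|\,d\nu_l(y)$. With $\ell=\alpha_0-\alpha_0\log\alpha_0$, Newton's theorem gives
\begin{equation}\label{eq:newton}
2U_0(w)\ge\ell-|w|^2,\qquad U_j(w)\le-\alpha_j\log|w-z_j|.
\end{equation}
These inequalities are strict for $|w|>\varrho_0$ and for $|w-z_j|<\varrho_j$, respectively. The signed measure $\sigma=\nu_0-\sum_{j\geq1}\nu_j$ has mass one, and its potential satisfies $2U^\sigma+V\ge\ell$. Since $\cE(\mu-\sigma)\ge0$ \cite[Lemma I.1.8]{ST},
\[
I=\cE(\mu-\sigma)+\int(2U^\sigma+V)\,d\mu-\cE(\sigma)\ge\ell-\cE(\sigma).
\]
We have $\cE(\nu_l)=\frac14\alpha_l^2-\frac12\alpha_l^2\log\alpha_l$. By \eqref{eq:newton},
\[
2\cE(\nu_0,\nu_j)\ge\alpha_j(\ell-|z_j|^2)-\tfrac12\alpha_j^2,\qquad \cE(\nu_j,\nu_k)\le-\alpha_j\alpha_k\log|z_j-z_k|.
\]
Adding these relations yields $\ell-\cE(\sigma)\ge I_0$. If $\gap<0$, then two of the small discs overlap or one protrudes from the large disc. One of the last inequalities is then strict, and $I>I_0$.
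\end{proof}

\end{document}
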